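\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\vol}{{\rm vol}}
\newcommand{\Mo}{\mathring{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A sharp criterion for Perelman's functionals]{A sharp criterion for Perelman's functionals on manifolds with non-isolated conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when Perelman's $\lambda$- and $\mu$-functionals are finite on a compact manifold with non-isolated conical singularities: every cross section $F$ must satisfy $\lambda(F)\geq \dim F-1$. Equality is allowed on an arbitrary part of the singular set. Under this condition $-4\Delta+R$ has discrete spectrum, Weyl's law holds, and the $W$-functional has a minimizer. We find the leading term of the eigenfunctions and of the minimizers, whose order varies along the singular set, and we prove two-sided heat kernel estimates. Finally, we show that $\mu(g,\tau)$ converges, as $\tau\to0$, to the infimum of the entropies of the normal cones.
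\end{abstract}

\maketitle

\section{Introduction}

\noindent The monotone quantities discovered by Perelman \cite{Per02} are defined by variational problems. To use them on a singular space, one has to know when these problems are bounded from below and how their minimizers behave at the singular set. In this paper we answer both questions for manifolds with non-isolated conical singularities.

Let us fix the notation. On an $n$-dimensional Riemannian manifold without boundary, not necessarily complete, set
\begin{align*}
\cF(g,u)&=\int(4|\nabla u|^2+R_gu^2)\,d\vol_g,\\
W(g,u,\tau)&=\tau\cF(g,u)-\int u^2\ln u^2\,d\vol_g-c_n(\tau),\qquad c_n(\tau)=\frac n2\ln(4\pi\tau)+n.
\end{align*}
Then $\lambda(g)$ and $\mu(g,\tau)$ are the infima of $\cF$ and $W$ over smooth compactly supported $u$ with $\|u\|_{L^2}=1$, and $\nu(g)=\inf_{\tau>0}\mu(g,\tau)$. On a singular space these definitions are applied to the regular part. Thus $\lambda(g)>-\infty$ means that $L=-4\Delta_g+R_g$ is semi-bounded.

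For isolated conical singularities, Dai and Wang \cite{DW18,DW20} proved that $\lambda$ and $\mu$ are finite and attained if the cross sections have scalar curvature greater than $n-2$. Ozuch \cite{Ozu} found that the relevant quantity is the $\lambda$-functional of the cross section $F$: one has $\lambda(g)>-\infty$ if $\lambda(F)>n-2$, and $\lambda(g)=-\infty$ if $\lambda(F)<n-2$. He also remarked that $\lambda(g)$ remains finite in the case of equality if the metric converges to the cone fast enough. Kr\"oncke and Vertman \cite{KV21} obtained partial expansions of the minimizers when the cone is scalar flat, and noted that the case of equality was not understood in general.

Non-isolated singularities were treated by Dai and Wang in \cite{DW22}, which is our starting point. Here $\partial M$ fibers over a closed manifold $B^b$, with connected fibers $(F_y,\hat g_y)$ of dimension $f\geq1$, and $g$ is asymptotic to $dr^2+r^2\hat g+\pi^*\check g$ at a rate $r^\alpha$, $0<\alpha<1$; see Definition \ref{defn: manifold}. Under the pointwise hypothesis
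\begin{equation}\label{eqn: DW}
\min_{\partial M}R_{\hat g}>f-1,
\end{equation}
Theorems 1.1, 1.4 and 1.6 of \cite{DW22} say that $L$ has discrete spectrum, that $\mu(g,\tau)$ is finite and attained, and that the eigenfunctions and minimizers satisfy $|\nabla^iu|=o(r^{-\frac{n-2}{2}-i})$ for $i=0,1$. We work with the same class of metrics.

\subsection{The finiteness criterion and the spectrum of $-4\Delta+R$}
Let $\Lambda(y)<\Lambda_2(y)$ be the first two eigenvalues of $-4\Delta_{\hat g_y}+R_{\hat g_y}$ on $F_y$. So $\Lambda(y)=\lambda(\hat g_y)$.

\begin{thm}\label{thm: main}
Let $(M^n,g)$ be a compact manifold with non-isolated conical singularities. Then $\lambda(g)>-\infty$ if and only if
\begin{equation}\label{eqn: condition}
\min_{y\in B}\Lambda(y)\geq f-1.
\end{equation}
For each $\tau>0$, the same condition is equivalent to $\mu(g,\tau)>-\infty$.

If \eqref{eqn: condition} holds, then the Friedrichs extension of $L$ has an orthonormal basis of eigenfunctions, with eigenvalues $\lambda(g)=\lambda_1<\lambda_2\leq\cdots\to\infty$, and
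\begin{equation}\label{eqn: Weyl}
\lim_{\lambda\to\infty}\lambda^{-\frac n2}\,\#\{j\mid\lambda_j\leq\lambda\}=\frac{\omega_n\vol(M,g)}{(4\pi)^n},
\end{equation}
where $\omega_n$ is the volume of the unit ball in $\RR^n$.
\end{thm}

\begin{remark}
Since $\Lambda(y)\geq\min_{F_y}R_{\hat g}$, hypothesis \eqref{eqn: DW} implies strict inequality in \eqref{eqn: condition}. Condition \eqref{eqn: condition} allows $R_{\hat g}$ to change sign, and nothing is assumed about the set where equality holds. For $f=1$ equality holds identically. Hence the theorem covers arbitrary cone angles along a submanifold of codimension two, a case in which \eqref{eqn: DW} never holds.
\end{remark}

\subsection{Optimal asymptotic behavior of eigenfunctions}
Assume \eqref{eqn: condition}, and define functions on $B$ by
\begin{equation}\label{eqn: exponents}
\beta=\tfrac12\sqrt{\Lambda-(f-1)},\qquad \beta_2=\tfrac12\sqrt{\Lambda_2-(f-1)},\qquad \gamma=-\frac{f-1}{2}+\beta.
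\end{equation}
Let $\phi_y>0$ be the first eigenfunction on $F_y$, with unit $L^2$ norm. We write points near the singular set as $(r,y,z)$, with $y\in B$ and $z\in F_y$.

\begin{thm}\label{thm: asymptotics}
Assume \eqref{eqn: condition}, and let $0<\epsilon\leq\alpha$ with $\epsilon<\min_B(\beta_2-\beta)$. For every eigenfunction $u$ of $L$ there is a H\"older continuous function $a\in C^{\epsilon}(B)$ such that, uniformly as $r\to0$,
\begin{equation}\label{eqn: expansion}
u=r^{\gamma(y)}\phi_y(z)\big(a(y)+O(r^\epsilon)\big),\qquad |\nabla^iu|=O(r^{\gamma(y)-i})\quad\text{for all } i\geq0.
\end{equation}
For the positive first eigenfunction, $a>0$ everywhere. In particular, the exponent $\gamma(y)$ is optimal at every point of $B$.
\end{thm}

\begin{remark}
The fibers need not be isospectral, and $\gamma$ is in general only Lipschitz. For an isolated singularity satisfying \eqref{eqn: DW}, a partial expansion of eigenfunctions is given in \cite[Theorem 1.9]{DW22}. In the non-isolated case, \cite[Remark 1.5]{DW22} suggests the estimate $|\nabla^iu|=o(r^{-\frac{f-2}{2}-i})$. By Theorem \ref{thm: asymptotics}, this holds for all eigenfunctions exactly when $\min\Lambda>f$, whereas $o(r^{-\frac{f-1}{2}-i})$ holds exactly when $\min\Lambda>f-1$. For example, if $f\geq2$ and $F_y$ is a round sphere of radius $\ell(y)$, then $\Lambda=f(f-1)\ell^{-2}$, and \eqref{eqn: condition} reads $\ell\leq\sqrt f$.
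\end{remark}

The same exponent governs the heat kernel. In the next statement $r$ and $\gamma$ are extended to the whole manifold, as in \S\ref{section: manifolds} and \S\ref{section: Sobolev}.

\begin{thm}\label{thm: heat}
Assume \eqref{eqn: condition}, and put $\Psi_t=\big(r/(r+\sqrt t)\big)^{\gamma}$. There is $C>0$ such that the kernel $H_t$ of $e^{-tL}$ satisfies
\[
C^{-1}t^{-\frac n2}e^{-Cd(x,x')^2/t}\leq\frac{H_t(x,x')}{\Psi_t(x)\Psi_t(x')}\leq Ct^{-\frac n2}e^{-d(x,x')^2/(Ct)}
\]
for all regular points $x,x'$ and all $0<t\leq1$.
\end{thm}

\subsection{The $W$-functional and the entropy of the normal cones}
Let $\cD$ be the form domain of the Friedrichs extension. We extend $\cF$ to $\cD$ by continuity. The space $\cD$ contains the space $W^{1,2}_{1-\frac n2}(M)$ of \cite{DW22}, which is the completion of the test functions with respect to $\int(|\nabla u|^2+r^{-2}u^2)$. Let $C(F_y)$ denote the cone $((0,\infty)\times F_y,\,dr^2+r^2\hat g_y)$.

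\begin{thm}\label{thm: W}
Assume \eqref{eqn: condition}.
\begin{enumerate}
\item For every $\tau>0$, $\mu(g,\tau)$ is attained by a smooth positive function in $\cD$. Every nonnegative minimizer satisfies \eqref{eqn: expansion} with $a>0$.
\item The infima $\lambda(g)$ and $\mu(g,\tau)$ are attained in $W^{1,2}_{1-\frac n2}(M)$ if
\[
\int_B\big(\Lambda-(f-1)\big)^{-\frac12}\,d\vol_{\check g}<\infty,
\]
and neither is attained there otherwise.
\item $\nu(g)>-\infty$ if and only if $\lambda(g)>0$.
\item $\displaystyle\lim_{\tau\to0}\mu(g,\tau)=\inf_{y\in B}\nu(C(F_y))>-\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: cone}
Let $F^f$ be a closed connected Riemannian manifold. Then $\nu(C(F))$ is finite if and only if $\lambda(F)\geq f-1$.
\end{cor}

\begin{remark}
For $\lambda(F)\neq f-1$ the corollary is due to Ozuch. In the case of equality it corrects Theorem 1.1 of the arXiv version of \cite{Ozu}, where the entropy is stated to be $-\infty$. The argument there uses the function $u=r^{-\frac{f-1}2}\phi$. For this function $u^2\ln u^2\,d\vol$ is of size $r|\ln r|\,dr$, rather than $r^{-1}|\ln r|\,dr$, and so it is integrable at the tip. The ``if'' part of (3), under a pointwise curvature hypothesis, is discussed in \cite[\S1.2]{DW22}.
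\end{remark}

\subsection{The method and related work}
The proofs in \cite{DW22} rest on the coercivity of $\cF$ on $W^{1,2}_{1-\frac n2}(M)$, which is lost as soon as equality holds at one point in \eqref{eqn: condition}. Instead, we divide by an approximate solution $\Phi$ of $L\Phi=0$ built from the ground states of the fibers. This turns $L$ into a weighted Laplacian plus a potential of size $r^{\alpha-2}$. We then show that the weighted space is doubling and satisfies a Poincar\'e inequality, although the weight has variable order.

Several ingredients come from the theory of Hardy inequalities on smooth domains. Barriers with a regularized variable exponent, and integral conditions like the one in Theorem \ref{thm: W}(2), go back to Brezis, Marcus and Shafrir \cite{BMS00}; see \cite{FM,Thi} for submanifolds of higher codimension. The passage from ground state bounds to heat kernel bounds is carried out for Hardy potentials with constant exponents in \cite{FMT09,BGT}. The Euclidean prototype of Proposition \ref{prop: GN} is the improved Hardy inequality of Brezis and V\'azquez \cite{BV97}. On singular spaces, Akutagawa, Carron and Mazzeo \cite{ACM15} proved H\"older regularity for less singular potentials. Krainer and Mendoza \cite{KM} described the Friedrichs domain of wedge operators with varying indicial roots, under conditions on the indicial and normal families.

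\subsection{Organization of the paper}
In \S\ref{section: manifolds} we describe the metrics and their blow-ups. In \S\ref{section: Sobolev} we construct $\Phi$ and prove the inequalities for the associated weighted space. The criterion for $\lambda$ and the discreteness of the spectrum are proved in \S\ref{section: spectrum}, and Theorem \ref{thm: asymptotics} in \S\ref{section: asymptotics}. In \S\ref{section: heat} we prove Theorem \ref{thm: heat} and Weyl's law. In \S\ref{section: W} we study the $W$-functional and complete the proofs of Theorems \ref{thm: main} and \ref{thm: W}.

\section{Non-isolated conical singularities and their blow-ups}\label{section: manifolds}

The following class of metrics is that of \cite[Definition 2.1]{DW22}.

\begin{defn}\label{defn: manifold}
Let $M^n$ be a compact connected manifold with boundary, and let $g$ be a smooth metric on its interior $\Mo$. We call $(M,g)$ a \emph{compact manifold with non-isolated conical singularities} if the following hold.
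\begin{enumerate}
\item There is a Riemannian submersion $\pi:(\partial M,g_{\partial M})\to(B^b,\check g)$ onto a closed manifold, with fibers $F_y$ of dimension $f=n-1-b\geq1$. We write $g_{\partial M}=\hat g+\pi^*\check g$.
\item On a collar $(0,1)\times\partial M$ we have $g=g_0+h$, where $g_0=dr^2+r^2\hat g+\pi^*\check g$ and, for some $\alpha>0$ and all $k\geq0$, $|r^k\nabla^k_{g_0}h|_{g_0}=O(r^\alpha)$ as $r\to0$.
\end{enumerate}
\end{defn}

We allow $B$ to be disconnected or zero-dimensional. Decreasing $\alpha$, we assume $\alpha<1$. We also assume that the fibers are connected. This is arranged, without changing $g_0$, by replacing $B$ with the finite cover whose points are the components of the fibers. We extend $r$ from $\{r\leq\frac12\}$ to a smooth function on $\Mo$ with values in $[\frac12,1]$ elsewhere, and put $U_\delta=\{r<\delta\}$. The notation $P\asymp Q$ means $C^{-1}Q\leq P\leq CQ$.

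Fix $y_0\in B$. Take normal coordinates $y$ centered at $y_0$, and trivialize $\pi$ by lifting radial geodesics horizontally. In the \emph{blow-up coordinates at scale $s$},
\[
r=s\bar r,\qquad y=s\bar y,\qquad z\in F_{y_0},
\]
the tensor $\hat g$ has the form $\hat g_{ij}(s\bar y,z)(dz^i+sA^i_k\,d\bar y^k)(dz^j+sA^j_l\,d\bar y^l)$, with $A$ a smooth function of $(s\bar y,z)$. Hence
\begin{equation}\label{eqn: blow-up}
s^{-2}g=g_{y_0}+O(s^\alpha),\qquad g_{y_0}:=d\bar r^2+\bar r^2\hat g_{y_0}+|d\bar y|^2,
\end{equation}
in every $C^k$ norm on compact subsets of $C(F_{y_0})\times\RR^b$, uniformly in $y_0$. The same is true for $g_0$. We record three consequences.

First, on $U_{1/2}$,
\begin{equation}\label{eqn: scalar}
R_g=\frac{R_{\hat g}-f(f-1)}{r^2}+O(r^{\alpha-2}),\qquad d\vol_g=J^2\,r^fdr\,d\vol_{g_{\partial M}},
\end{equation}
where $|\ln J|+r|\nabla\ln J|\leq Cr^\alpha$.

Second, write $\BB(x,s)$ for metric balls. There is $c_0>0$ such that the balls $\BB(x,2c_0r(x))$, with the metrics $r(x)^{-2}g$, are coordinate balls with uniform bounds in every $C^k$, and $r\asymp r(x)$ on them. We call $\BB(x,c_0r(x))$ the \emph{Whitney ball} at $x$. Interior elliptic estimates hold uniformly on rescaled Whitney balls.

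Third, let $\psi\in C_0^\infty(C(F_{y_0})\times\RR^b)$ have unit $L^2$ norm. Transplant it to $\Mo$ by the blow-up coordinates at scale $s$, and normalize it in $L^2(M)$. The resulting functions $u_s$ satisfy
\begin{equation}\label{eqn: transplant}
s^2\cF(g,u_s)\to\cF(g_{y_0},\psi),\qquad W(g,u_s,s^2)\to W(g_{y_0},\psi,1)\qquad\text{as }s\to0.
\end{equation}

Finally, the metric completion of $\Mo$ is the compact length space $X=\Mo\cup B$. For $y\in B$, consider the tube $T(y,s)=\{r<s,\ d_B(\pi(\cdot),y)<s\}$. For small $s$,
\begin{equation}\label{eqn: tubes}
T(y,s/C)\subset\BB(y,s)\cap\Mo\subset T(y,Cs).
\end{equation}
The second inclusion holds because $dr$ and $d\pi$ are bounded. For the first, move along radial segments and horizontal curves, and note that the fibers at height $r$ have diameter $O(r)$.

\section{A weighted Sobolev space of variable order}\label{section: Sobolev}

\noindent Throughout this section we assume \eqref{eqn: condition}.

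\subsection{An approximate ground state}
Since $\Lambda(y)$ is a simple eigenvalue, $\Lambda$ is smooth on $B$, and the $\phi_y$ form a smooth positive function $\phi$ on $\partial M$. Thus $\kappa:=\beta^2$ is smooth and nonnegative. Taylor's formula along geodesics of $B$ gives
\begin{equation}\label{eqn: Glaeser}
|\nabla\kappa|^2\leq2\kappa\,\sup|\nabla^2\kappa|.
\end{equation}
Hence $\beta$ and $\gamma$ are Lipschitz. We regard them as functions on $U_{1/2}$, and extend $\gamma$ to a Lipschitz function on $X$. Regularizing the exponent in the spirit of \cite{BMS00,FM}, we fix a smooth positive function $\Phi$ on $\Mo$ with
\[
\Phi=r^{-\frac{f-1}2+\sigma}\phi,\qquad\sigma=\sqrt{\kappa+r^2},\qquad\text{on }U_{1/2}.
\]
Set
\[
V=\frac{L\Phi}{\Phi},\qquad dm=\Phi^2d\vol_g,\qquad\Delta_m=\Delta_g+2\langle\nabla\ln\Phi,\nabla\,\cdot\,\rangle,
\]
so that $L(\Phi v)=\Phi(-4\Delta_mv+Vv)$. The corresponding objects on the blow-up are
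\[
\Phi_{y_0}=\bar r^{\gamma(y_0)}\phi_{y_0},\qquad\cL_{y_0}=\Delta_{g_{y_0}}+2\langle\nabla\ln\Phi_{y_0},\nabla\,\cdot\,\rangle.
\]

\begin{lem}\label{lem: Phi}
We have $\Phi=r^\gamma\phi\,(1+O(r^\alpha))$ as $r\to0$, and on $\Mo$
\[
|\nabla\ln\Phi|\leq Cr^{-1},\qquad |V|+|\Delta_mr^\alpha|\leq Cr^{\alpha-2}.
\]
In blow-up coordinates, the coefficients of $s^2\Delta_m-\cL_{y_0}$ are $O(s^\alpha)$ on compact sets. Moreover, there is $\delta_0\in(0,\frac14)$ such that
\begin{equation}\label{eqn: barrier}
\Delta_mr^\alpha\geq\tfrac12\alpha^2r^{\alpha-2}\qquad\text{on }U_{\delta_0}.
\end{equation}
\end{lem}

\begin{proof}
We work on a compact set in blow-up coordinates, and write $\partial$ for derivatives in these coordinates. There $\sigma\geq s/C$. By \eqref{eqn: Glaeser} we have $\partial(\sigma^2)=O(s\sigma)$, and clearly $\partial^2(\sigma^2)=O(s^2)$. Therefore
\[
\partial\sigma=O(s),\qquad\partial^2\sigma=\sigma^{-1}\big(\tfrac12\partial^2(\sigma^2)-\partial\sigma\otimes\partial\sigma\big)=O(s).
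\]
Also $|\sigma-\beta(y_0)|\leq r+|\beta-\beta(y_0)|=O(s)$. Thus $r^{\sigma-\beta(y_0)}=1+O(s|\ln s|)$ in $C^2$, and
\begin{equation}\label{eqn: Phi blow-up}
s^{-\gamma(y_0)}\Phi=\Phi_{y_0}+O(s^\alpha)\qquad\text{in }C^2,
\end{equation}
uniformly in $y_0$. With $\gamma,\beta,\Lambda$ evaluated at $y_0$, we compute
\begin{gather*}
(-4\Delta_{g_{y_0}}+R_{g_{y_0}})\Phi_{y_0}=\big(-4\gamma(\gamma+f-1)+\Lambda-f(f-1)\big)\bar r^{-2}\Phi_{y_0}=0,\\
\cL_{y_0}\bar r^\alpha=\alpha(\alpha+2\beta)\bar r^{\alpha-2}.
\end{gather*}
Every point of $U_{1/2}$ has coordinates $\bar r=1$, $\bar y=0$ for suitable $y_0$ and $s$. So all the assertions follow from \eqref{eqn: blow-up} and \eqref{eqn: Phi blow-up}.
\end{proof}

In particular, $\Phi\asymp\Phi(x)$ on the Whitney ball at $x$, and
\begin{equation}\label{eqn: measure}
dm\asymp r^{1+2\beta(y)}\,dr\,d\vol_{g_{\partial M}}\qquad\text{on }U_{1/2}.
\end{equation}
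We regard $m$ as a finite measure on $X$ with $m(B)=0$. Define
\[
E(v,w)=\int\langle\nabla v,\nabla w\rangle\,dm,\qquad E(v)=E(v,v).
\]
Let $\cH$ be the Hilbert space of all $v\in H^1_{loc}(\Mo)$ with $\|v\|_\cH^2:=E(v)+\int v^2dm<\infty$.

\subsection{Hardy inequality and compact embedding}

\begin{lem}\label{lem: Hardy}
Let $D\subset B$ be open, $0<s\leq\frac12$, $T=(0,s)\times\pi^{-1}(D)$ and $T^+=T\cap\{r>s/2\}$. For all $v\in\cH$,
\begin{equation}\label{eqn: Hardy}
\int_T\Big(\frac sr\Big)^{2-\alpha}v^2\,dm\leq Cs^2\int_T|\nabla v|^2\,dm+C\int_{T^+}v^2\,dm,
\end{equation}
where $C$ is independent of $D$ and $s$.
\end{lem}

\begin{proof}
Fix a point of $\partial M$ over $y\in D$, and let $p=\alpha-1+2\beta(y)$, so that $p+1\geq\alpha$. If $w(r)$ vanishes at $r=s$, then for $0<t<s$,
\[
(p+1)\int_t^sw^2r^p\,dr=-w(t)^2t^{p+1}-2\int_t^sww'r^{p+1}\,dr.
\]
Drop the boundary term, use the Cauchy--Schwarz inequality, and let $t\to0$. This gives
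\[
\int_0^sw^2r^{\alpha-2}\,r^{1+2\beta}dr\leq\frac{4s^\alpha}{\alpha^2}\int_0^s(w')^2\,r^{1+2\beta}dr.
\]
Take $w=\chi v$, where $\chi=1$ on $(0,s/2]$, $\chi(s)=0$ and $|\chi'|\leq2/s$. Then integrate over $\pi^{-1}(D)$ and use \eqref{eqn: measure}.
\end{proof}

Taking $D=B$, we obtain for $0<s\leq\frac12$
\begin{equation}\label{eqn: Hardy global}
\int r^{\alpha-2}v^2\,dm\leq Cs^\alpha E(v)+Cs^{\alpha-2}\int v^2\,dm.
\end{equation}
Taking also $s=2\delta$, we obtain
\begin{equation}\label{eqn: Hardy local}
\int r^{\alpha-2}v^2\,dm\leq C\delta^\alpha E(v)\qquad\text{if $v=0$ outside $U_\delta$, }\ \delta\leq\tfrac14.
\end{equation}

\begin{prop}\label{prop: H}
The space $C_0^\infty(\Mo)$ is dense in $\cH$, and the embedding $\cH\subset L^2(m)$ is compact. If $w\in\cH$ is smooth and $|\Delta_mw|\leq Cr^{\alpha-2}(1+|w|)$, then
\begin{equation}\label{eqn: Green}
E(w,\psi)=-\int\psi\,\Delta_mw\,dm\qquad\text{for all }\psi\in\cH.
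\end{equation}
\end{prop}

\begin{proof}
Bounded functions are dense in $\cH$ by truncation. Let $\chi_\delta$ be $0$ for $r\leq\delta^2$, $1$ for $r\geq\delta$, and linear in $\ln r$ in between. Since $\beta\geq0$, \eqref{eqn: measure} gives $E(\chi_\delta)\leq C/|\ln\delta|$. Hence $\chi_\delta v\to v$ in $\cH$ for bounded $v\in\cH$, and density follows by mollification.

By \eqref{eqn: Hardy global}, $\int_{U_\delta}v^2dm\leq C\delta^{2-\alpha}\|v\|_\cH^2$. Together with Rellich's lemma on $\{r\geq\delta\}$, this gives compactness. Finally, \eqref{eqn: Green} holds for $\psi\in C_0^\infty(\Mo)$, and both sides are continuous in $\psi\in\cH$ by \eqref{eqn: Hardy global}.
\end{proof}

Note that \eqref{eqn: Green} applies to $w=r^\alpha$ and to $w=e^{Ar^\alpha}$ for any constant $A$.

\subsection{A Gagliardo--Nirenberg inequality}
The next estimate takes the place of the Sobolev inequality in the study of the $W$-functional. Its exponents scale as in $\RR^n$, whatever the function $\beta$ is.

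\begin{prop}\label{prop: GN}
Let $p=2+\frac4n$ and $q=\frac{3p}{p+1}>2$. If $v\in\cH$ and $u=\Phi v$ has $\|u\|_{L^2(M)}=1$, then
\[
\int|u|^q\,d\vol_g\leq C\,(E(v)+1)^{\frac{n(q-2)}4}.
\]
\end{prop}

\begin{proof}
By density we may assume $v\in C_0^\infty(\Mo)$. All integrals in this proof are taken with respect to $d\vol_g$. For a Lipschitz function $w$, the Euclidean Gagliardo--Nirenberg inequality gives
\[
\int|w|^p\leq C\Big(\int w^2\Big)^{\frac2n}\int\big(|\nabla w|^2+r^{-2}w^2\big)
\]
on each Whitney ball. Summing over a cover with bounded overlap, we get the same inequality on $\Mo$.

Let $s=(E(v)+4)^{-1/2}$, $\theta=\min\{r/s,1\}$ and $w=\theta u$. Since $\theta/r\leq1/s$, Lemma \ref{lem: Phi} gives $|\nabla w|+r^{-1}|w|\leq\Phi|\nabla v|+Cs^{-1}|u|$. Hence $\int|\theta u|^p\leq Cs^{-2}$. On the other hand, \eqref{eqn: Hardy} gives $\int\theta^{-1}u^2\leq C(s^2E(v)+1)\leq C$. By H\"older's inequality,
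\[
\int|u|^q\leq\Big(\int|\theta u|^p\Big)^{\frac1{p+1}}\Big(\int\theta^{-1}u^2\Big)^{\frac p{p+1}}\leq Cs^{-\frac2{p+1}}.
\]
It remains to note that $\frac1{p+1}=\frac{n(q-2)}4$.
\end{proof}

\subsection{Volume doubling and Poincar\'e inequality}

\begin{prop}\label{prop: PI}
For $x\in X$ and $0<s\leq1$,
\begin{equation}\label{eqn: volume}
m(\BB(x,s))\asymp s^n(r(x)+s)^{2\gamma(x)}.
\end{equation}
Moreover, for all $x\in X$, $s>0$ and $v\in\cH$,
\begin{gather}
m(\BB(x,2s))\leq Cm(\BB(x,s)),\label{eqn: doubling}\\
\inf_{c\in\RR}\int_{\BB(x,s)}|v-c|^2dm\leq Cs^2\int_{\BB(x,Cs)}|\nabla v|^2dm.\label{eqn: Poincare}
\end{gather}
\end{prop}

\begin{proof}
If $s\leq c_0r(x)$, then \eqref{eqn: volume} and \eqref{eqn: Poincare} reduce to their Euclidean versions. If $s$ is bounded from below, then \eqref{eqn: volume} is clear. In that case \eqref{eqn: Poincare} follows from the Poincar\'e inequality on all of $X$, which holds because $\Mo$ is connected and $\cH\subset L^2(m)$ is compact. So let $s$ be small and $s>c_0r(x)$.

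Consider first a tube $T=T(y,s)$. Since $\beta$ is Lipschitz, $s^{\beta(y')}\asymp s^{\beta(y)}$ for $d_B(y',y)<s$. Integrating \eqref{eqn: measure} in $r$ first, we find
\[
m(T)\asymp s^{b+2+2\beta(y)}=s^{n+2\gamma(y)}.
\]
For the same reason $\Phi\asymp s^{\gamma(y)}$ on $T^+$. Also, $(T^+,s^{-2}g)$ is uniformly bi-Lipschitz to the product of $(\frac12,1)\times F_y$ with the unit ball of $\RR^b$, which is connected. Hence $\int_{T^+}|v-c|^2dm\leq Cs^2\int_{T^+}|\nabla v|^2dm$ for some $c$. Applying \eqref{eqn: Hardy} to $v-c$, we get the same inequality on $T$.

Now let $y$ be the projection of $x$ to $B$. By \eqref{eqn: tubes}, $\BB(x,s)\cap\Mo\subset T(y,Cs)\subset\BB(x,C's)$, and \eqref{eqn: Poincare} follows. If $s\geq C_1r(x)$ with $C_1$ large, then $\BB(y,s/2)\subset\BB(x,s)\subset\BB(y,2s)$, which gives \eqref{eqn: volume}. In the remaining range $c_0r(x)<s<C_1r(x)$, \eqref{eqn: volume} follows by monotonicity in $s$. Finally, \eqref{eqn: volume} implies \eqref{eqn: doubling}.
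\end{proof}

We will use the following theorem of Sturm \cite{Stu96}; see also \cite[Chapter 2]{GS11}.

\begin{thm}[Sturm]\label{thm: Sturm}
Let $(X,d)$ be a compact metric space with a Radon measure $m$ of full support. Let $E(v)=\int|\nabla v|^2dm$ be a strongly local regular Dirichlet form on $L^2(X,m)$ whose intrinsic distance is $d$. Assume \eqref{eqn: doubling} and \eqref{eqn: Poincare}. Then there are $\vartheta\in(0,1)$ and $C>0$ with the following properties.
\begin{enumerate}
\item If $v$ is weakly $E$-harmonic in $\BB(x,s)$, then $\osc_{\BB(x,s/2)}v\leq\vartheta\osc_{\BB(x,s)}v$.
\item The semigroup of $E$ has a continuous kernel $p_t$, and for all $t>0$,
\[
C^{-1}e^{-Cd(x,x')^2/t}\leq p_t(x,x')\sqrt{m(\BB(x,\sqrt t))\,m(\BB(x',\sqrt t))}\leq Ce^{-d(x,x')^2/(Ct)}.
\]
\end{enumerate}
\end{thm}

The theorem applies to $(E,\cH)$. Indeed, this form is strongly local. It is regular because the Lipschitz functions on $X$ lie in $\cH$ and are dense in both $\cH$ and $C(X)$. Its intrinsic distance is $d$, because a continuous function on $X$ with $|\nabla v|\leq1$ on $\Mo$ is $1$-Lipschitz. The theorem also applies if $m$ is replaced, in both $E$ and $L^2(m)$, by a comparable measure.

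\section{Spectrum of $-4\Delta+R$ and the necessity of the criterion}\label{section: spectrum}

\noindent We first show that \eqref{eqn: condition} cannot be weakened. For isolated singularities this is due to Ozuch \cite{Ozu}.

\begin{prop}\label{prop: necessity}
If $\Lambda(y_0)<f-1$ for some $y_0\in B$, then $\lambda(g)=-\infty$, and $\mu(g,\tau)=-\infty$ for all $\tau>0$.
\end{prop}

\begin{proof}
Let $\psi=\bar r^{-\frac{f-1}2}\phi_{y_0}(z)\chi(\ln\bar r)\zeta(\bar y)$, where $\chi\in C_0^\infty(\RR)$, $\zeta\in C_0^\infty(\RR^b)$ and $\|\zeta\|_{L^2}=1$. (If $b=0$, take $\zeta=1$.) With $t=\ln\bar r$,
\[
\cF(g_{y_0},\psi)=\int_\RR\Big(4(\chi')^2+\big(\Lambda(y_0)-(f-1)\big)\chi^2\Big)dt+4\|\nabla\zeta\|_{L^2}^2\int_\RR\chi^2e^{2t}dt.
\]
By dilating $\chi$ we make the first integral negative. By then dilating $\zeta$ we make the sum negative. After normalizing $\psi$, \eqref{eqn: transplant} gives $\cF(g,u_s)\to-\infty$. Since $-\int u_s^2\ln u_s^2\leq\ln\vol(M)$ by Jensen's inequality, also $W(g,u_s,\tau)\to-\infty$.
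\end{proof}

From now on we assume \eqref{eqn: condition} and write $\cF(u)=\cF(g,u)$.

\begin{thm}\label{thm: spectrum}
The operator $L$ is semi-bounded on $C_0^\infty(\Mo)$, and $\cD=\Phi\cH$. There is a constant $A_0$ such that
\begin{equation}\label{eqn: coercive}
\|v\|_\cH^2\leq\cF(\Phi v)+A_0\|\Phi v\|_{L^2(M)}^2\leq C\|v\|_\cH^2\qquad\text{for all }v\in\cH.
\end{equation}
The Friedrichs extension has compact resolvent. Its first eigenvalue is $\lambda(g)$, it is simple, and it has a positive eigenfunction $u_1$.
\end{thm}

\begin{proof}
For $v\in C_0^\infty(\Mo)$, integration by parts gives
\begin{equation}\label{eqn: representation}
\cF(\Phi v)=4E(v)+\int Vv^2\,dm.
\end{equation}
By Lemma \ref{lem: Phi} and \eqref{eqn: Hardy global} with $s$ small, $\int|V|v^2dm\leq E(v)+C\int v^2dm$. This proves \eqref{eqn: coercive} for test functions. By Proposition \ref{prop: H}, the closure of $\cF$ has domain $\Phi\cH$, formulas \eqref{eqn: coercive} and \eqref{eqn: representation} hold on $\cH$, and $\cD$ embeds compactly in $L^2(M)$. So the resolvent is compact, and the first eigenvalue is $\lambda(g)$. Eigenfunctions are smooth on $\Mo$ by interior regularity.

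By \eqref{eqn: representation}, $\cF(|u|)=\cF(u)$. Hence if $u$ is a first eigenfunction, then so is $|u|$, and $|u|>0$ by the strong maximum principle. Thus every first eigenfunction has a strict sign on the connected manifold $\Mo$, and no two of them are orthogonal.
\end{proof}

\section{Asymptotic behavior of eigenfunctions and minimizers}\label{section: asymptotics}

\noindent We treat the eigenvalue equation and the Euler--Lagrange equation of $W$ together. Let $u=\Phi v\in\cD$ be a smooth solution of
\begin{equation}\label{eqn: equation}
Lu=cu+4k\,u\ln u,
\end{equation}
where $c$ and $k$ are constants. We assume that either $k=0$, in which case $u$ may change sign, or
\begin{equation}\label{eqn: rough}
k>0\qquad\text{and}\qquad0<u\leq Cr^{-\frac n2}.
\end{equation}
In terms of $v$, the equation reads
\begin{equation}\label{eqn: v}
\Delta_mv=Pv-k\,v\ln v,\qquad P=\tfrac14(V-c)-k\ln\Phi=O(r^{\alpha-2}).
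\end{equation}

\subsection{Upper and lower bounds}

\begin{prop}\label{prop: bounds}
The function $v$ is bounded, and $|\Delta_mv|\leq Cr^{\alpha-2}$. If $u>0$, then $\inf v>0$.
\end{prop}

\begin{proof}
If $k>0$, then $\ln v\leq C(1+|\ln r|)$ by \eqref{eqn: rough}, while $v\ln v\geq-1$. So in both cases $|\Delta_mv|\leq Cr^{\alpha-2}(1+|v|)$, and \eqref{eqn: Green} applies to $v$. Moreover, there is a constant $C_0$ such that $|P|\leq C_0r^{\alpha-2}$ and
\[
\Delta_mv\geq-C_0r^{\alpha-2}v\qquad\text{on }\{v>0\}.
\]

\noindent{\bf Step 1. The upper bound.} Let $\overline v=1-2C_0\alpha^{-2}r^\alpha$. For small $\delta<\delta_0$ we have $\overline v\geq\frac12$ on $U_\delta$, and $\Delta_m\overline v\leq-C_0r^{\alpha-2}\overline v$ there by \eqref{eqn: barrier}. Choose $N>0$ with $v<N\overline v$ on $\{r=\delta\}$. Let $\psi=(v-N\overline v)_+$ on $U_\delta$ and $\psi=0$ elsewhere. Then $\psi\in\cH$, and by \eqref{eqn: Green} and \eqref{eqn: Hardy local},
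\[
E(\psi)=-\int\psi\,\Delta_m(v-N\overline v)\,dm\leq C_0\int r^{\alpha-2}\psi^2dm\leq CC_0\delta^\alpha E(\psi).
\]
If $\delta$ was chosen small enough, then $\psi=0$. So $v$ is bounded from above. When $k=0$ the same argument applies to $-v$. The bound on $\Delta_mv$ now follows from \eqref{eqn: v}.

\noindent{\bf Step 2. The lower bound.} Let $v>0$. The function $G(r,t)=C_0r^{\alpha-2}t-kt\ln t$ is nondecreasing in $t\in(0,e^{-1}]$, and $\Delta_mv\leq G(r,v)$. Fix $\delta<\delta_0$ with $k\delta^2\leq\alpha^2/4$. Then fix $0<t_0<e^{-1}$ with $t_0<v$ on $\{r=\delta\}$, and set
\[
\underline v=t_0\exp\big(A(r^\alpha-\delta^\alpha)\big),\qquad A=4\alpha^{-2}(C_0+k|\ln t_0|).
\]
On $U_\delta$ we have $\underline v\leq t_0$ and, by \eqref{eqn: barrier},
\[
G(r,\underline v)\leq\big(C_0r^{\alpha-2}+k|\ln t_0|+kA\delta^\alpha\big)\underline v\leq\tfrac12A\alpha^2r^{\alpha-2}\underline v\leq\Delta_m\underline v.
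\]
Let $\psi=(\underline v-v)_+$ on $U_\delta$ and $\psi=0$ elsewhere. By \eqref{eqn: Green},
\[
E(\psi)\leq-\int\psi\,\big(G(r,\underline v)-G(r,v)\big)\,dm\leq0.
\]
Hence $v\geq\underline v\geq t_0e^{-A\delta^\alpha}$ on $U_\delta$.
\end{proof}

\subsection{The leading term}
To determine the order of the remainder, we need a Liouville theorem on the blow-up.

\begin{lem}\label{lem: Liouville}
Let $y_0\in B$ and $0<\epsilon<\min\{1,\beta_2(y_0)-\beta(y_0)\}$. If $\cL_{y_0}w=0$ on $C(F_{y_0})\times\RR^b$ and $|w|\leq C(1+\bar r+|\bar y|)^\epsilon$, then $w$ is constant.
\end{lem}

\begin{proof}
We drop the bars. Let $\varphi_1=\phi_{y_0},\varphi_2,\dots$ be an orthonormal basis of eigenfunctions of $-4\Delta+R$ on $F_{y_0}$. Write the eigenvalues as $f-1+4\beta_i^2$, where $0\leq\beta_1<\beta_2\leq\cdots$. Put
\[
w_i(r,y)=r^{\beta_1}\int_{F_{y_0}}w\,\varphi_1\varphi_i,\qquad\text{so that}\qquad|w_i|\leq Cr^{\beta_1}(1+r+|y|)^\epsilon.
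\]
Since $-4\Delta_{g_{y_0}}+R_{g_{y_0}}$ annihilates $\Phi_{y_0}w$, we have
\[
\partial_r^2w_i+r^{-1}\partial_rw_i-\beta_i^2r^{-2}w_i+\Delta_yw_i=0.
\]
If $b>0$, take the Fourier transform in $y$ in the sense of tempered distributions. On $\{\xi\neq0\}$ we obtain the modified Bessel equation, so
\[
\widehat w_i(r,\xi)=S_1(\xi)I_{\beta_i}(r|\xi|)+S_2(\xi)K_{\beta_i}(r|\xi|)
\]
for some distributions $S_1,S_2$. As $r\to\infty$, the functions $1/I_{\beta_i}(r|\xi|)$ and $K_{\beta_i}(r|\xi|)$ decay exponentially in $C^\infty_{loc}(\{\xi\neq0\})$, while $\widehat w_i$ grows at most polynomially. Dividing by $I_{\beta_i}$, we get $S_1=0$. As $r\to0$, $1/K_{\beta_i}(r|\xi|)\to0$ in $C^\infty_{loc}(\{\xi\neq0\})$, also when $\beta_i=0$, while $\widehat w_i$ stays bounded. Hence $S_2=0$. Thus $w_i$ is a polynomial in $y$, and it is independent of $y$ because $\epsilon<1$.

Now $w_i$ solves an Euler equation and is bounded near $r=0$. So it is a multiple of $r^{\beta_i}$. For $i\geq2$ we have $\beta_i>\beta_1+\epsilon$, and the growth bound forces $w_i=0$. Therefore $w$ is constant.
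\end{proof}

\begin{prop}\label{prop: Holder}
Let $\epsilon$ be as in Theorem \ref{thm: asymptotics}. Then $v$ extends continuously to $X$, and $\osc_{\BB(y,s)}v\leq Cs^\epsilon$ for all $y\in B$ and $s>0$.
\end{prop}

\begin{proof}
{\bf Step 1. A small exponent.} Let $y\in B$, and let $s$ be so small that $r<C_1s<\delta_0$ on $\BB(y,s)$, with $C_1$ from \eqref{eqn: tubes}. Let $\cH_0$ be the closure in $\cH$ of the functions with compact support in $\BB(y,s)\subset X$. By \eqref{eqn: Hardy local}, $E$ is coercive on $\cH_0$. So there is $w\in\cH_0$ with $E(w,\psi)=E(v,\psi)$ for all $\psi\in\cH_0$. Then $v-w$ is $E$-harmonic in $\BB(y,s)$.

Let $\zeta=A((C_1s)^\alpha-r^\alpha)$, which is positive on $\BB(y,s)$. By Proposition \ref{prop: bounds}, \eqref{eqn: barrier} and \eqref{eqn: Green}, we can choose $A$, independent of $y$ and $s$, such that $|E(v,\psi)|\leq E(\zeta,\psi)$ for all $0\leq\psi\in\cH_0$. For $\psi=(\pm w-\zeta_+)_+\in\cH_0$ this gives $E(\psi)=E(\pm w-\zeta,\psi)\leq0$. Hence $|w|\leq Cs^\alpha$. By Theorem \ref{thm: Sturm}(1),
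\[
\osc_{\BB(y,s/2)}v\leq\vartheta\osc_{\BB(y,s)}v+Cs^\alpha.
\]
Iterating, we find $\epsilon_0>0$ such that
\begin{equation}\label{eqn: oscillation}
\osc_{\BB(y,ts)}v\leq Ct^{\epsilon_0}\Big(\osc_{\BB(y,s)}v+s^\alpha\Big)\qquad\text{for }0<t\leq1.
\end{equation}
In particular, $v$ extends continuously to $X$.

\noindent{\bf Step 2. Improving the exponent.} We use a blow-up argument in the manner of \cite{Sim97,Ser15}. The function
\[
\Theta(s)=\sup_{t\geq s}\ \sup_{y\in B}\ t^{-\epsilon}\osc_{\BB(y,t)}v
\]
is finite and nonincreasing. Suppose that it is unbounded. Then there are $s_j\to0$ and $y_j\to y_0$ with $\osc_{\BB(y_j,s_j)}v\geq\frac12s_j^\epsilon\Theta(s_j)$. Consider
\[
v_j=\frac{v-v(y_j)}{s_j^\epsilon\,\Theta(s_j)}
\]
in the blow-up coordinates at $y_j$ and scale $s_j$. By the definition of $\Theta$ and \eqref{eqn: tubes}, $|v_j|\leq C(1+\bar r+|\bar y|)^\epsilon$. Since $\epsilon\leq\alpha$,
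\[
|s_j^2\Delta_mv_j|\leq C\Theta(s_j)^{-1}\bar r^{\alpha-2}\to0.
\]
By Lemma \ref{lem: Phi} and interior $W^{2,p}$ estimates, a subsequence converges locally uniformly on $\{\bar r>0\}$ to a solution of $\cL_{y_0}v_\infty=0$. By Lemma \ref{lem: Liouville}, $v_\infty$ is constant.

On the other hand, \eqref{eqn: oscillation} with $s=s_j$, applied at all points of $B$, shows that
\[
|v_j(\bar r,\bar y,z)-v_j(t,\bar y,z)|\leq Ct^{\epsilon_0}\qquad\text{for }\bar r\leq t
\]
when $t$ is small, with $C$ independent of $j$. So for some fixed $t>0$, the oscillation of every $v_j$ on the compact set $\{t\leq\bar r\leq C_1,\ |\bar y|\leq C_1\}$ is at least $\frac14$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor: expansion}
The solution $u$ satisfies \eqref{eqn: expansion} with $a=v|_B\in C^\epsilon(B)$. If $u>0$, then $a>0$.
\end{cor}

\begin{proof}
By Proposition \ref{prop: Holder}, $a\in C^\epsilon(B)$ and $v=a(y)+O(r^\epsilon)$. The expansion now follows from Lemma \ref{lem: Phi}, and the positivity of $a$ from Proposition \ref{prop: bounds}.

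For the derivatives, fix $x\in\Mo$ and let $s=r(x)$, $\tilde g=s^{-2}g$ and $\tilde u=u/\Phi(x)$. On the Whitney ball at $x$,
\[
-4\Delta_{\tilde g}\tilde u+R_{\tilde g}\tilde u=s^2\big(c+4k\ln\Phi(x)\big)\tilde u+4ks^2\tilde u\ln\tilde u.
\]
The coefficients are bounded in every $C^i$, uniformly in $x$. The function $\tilde u$ is uniformly bounded, and it is uniformly positive if $k>0$. Interior estimates therefore give $|\nabla^iu|(x)\leq C_i\Phi(x)s^{-i}$ for all $i$.
\end{proof}

The case $k=0$ is Theorem \ref{thm: asymptotics}.

\section{Heat kernel estimates and Weyl's law}\label{section: heat}

\begin{proof}[Proof of Theorem \ref{thm: heat}]
By Proposition \ref{prop: bounds}, $u_1\asymp\Phi\asymp r^\gamma$. So $dm_1=u_1^2\,d\vol_g$ is comparable to $dm$. For $w\in C_0^\infty(\Mo)$,
\[
\cF(u_1w)-\lambda_1\|u_1w\|^2_{L^2(M)}=4\int|\nabla w|^2dm_1.
\]
Taking closures and using Proposition \ref{prop: H}, we see that $\frac14(L-\lambda_1)$ is unitarily equivalent to the operator of the Dirichlet form $\int|\nabla w|^2dm_1$ on $L^2(m_1)$, with domain $\cH$. If $p_t$ is the heat kernel of this form, then
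\[
H_t(x,x')=e^{-\lambda_1t}u_1(x)u_1(x')\,p_{4t}(x,x').
\]
For $t\leq1$, \eqref{eqn: volume} and \eqref{eqn: doubling} give $u_1(x)\,m_1(\BB(x,2\sqrt t))^{-1/2}\asymp t^{-n/4}\Psi_t(x)$. Now apply Theorem \ref{thm: Sturm}(2).
\end{proof}

\begin{proof}[Proof of \eqref{eqn: Weyl}]
Let $\{u_j\}$ be an orthonormal basis of eigenfunctions, and let $N(x,\lambda)=\sum_{\lambda_j\leq\lambda}u_j(x)^2$. The local Weyl law \cite[Theorem 1.1]{Hor68} holds for any semi-bounded self-adjoint extension of an elliptic operator with smooth coefficients on an open manifold. For $L$ it says that, at each $x\in\Mo$,
\[
\lim_{\lambda\to\infty}\lambda^{-\frac n2}N(x,\lambda)=(2\pi)^{-n}\,\vol\{\xi\in\RR^n\mid4|\xi|^2<1\}=\frac{\omega_n}{(4\pi)^n}.
\]
Since $2\gamma\geq1-f$ on $U_{1/2}$, Theorem \ref{thm: heat} gives, for $\lambda\geq1$,
\[
\lambda^{-\frac n2}N(x,\lambda)\leq e\,\lambda^{-\frac n2}H_{1/\lambda}(x,x)\leq Cr(x)^{1-f}.
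\]
The right-hand side is integrable by \eqref{eqn: scalar}. So \eqref{eqn: Weyl} follows by dominated convergence.
\end{proof}

\section{Minimizers of the $W$-functional and the limit at small scales}\label{section: W}

\subsection{Lower bound and minimizers}
Let $u\in\cD$ with $\|u\|_{L^2}=1$. By Jensen's inequality, Proposition \ref{prop: GN} and \eqref{eqn: coercive},
\begin{equation}\label{eqn: log Sobolev}
\int u^2\ln u^2\,d\vol_g\leq\frac2{q-2}\ln\int|u|^q\,d\vol_g\leq\frac n2\ln(\cF(u)+A_0)+C.
\end{equation}
Since $\frac n2\ln t\leq\frac t2+C$ for $t>0$, it follows that
\begin{equation}\label{eqn: W lower}
W(g,u,\tau)\geq\frac\tau2(\cF(u)+A_0)-A_0\tau-C\geq-A_0\tau-C,
\end{equation}
with $C$ independent of $\tau$. So $\mu(g,\tau)>-\infty$. Together with Proposition \ref{prop: necessity}, Theorem \ref{thm: spectrum} and \S\ref{section: heat}, this completes the proof of Theorem \ref{thm: main}.

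\begin{proof}[Proof of Theorem \ref{thm: W}(1)--(3)]
(1) The space $\cD$ embeds compactly in $L^2$ and continuously in $L^q$, hence compactly in $L^{q'}$ for $2\leq q'<q$. So $\int u^2\ln u^2$ is continuous along weakly convergent sequences in $\cD$. In particular, $\mu(g,\tau)$ is also the infimum of $W$ over functions in $\cD$ with unit $L^2$ norm. By \eqref{eqn: W lower}, a minimizing sequence is bounded in $\cD$, and a weak limit $u$ of a subsequence is a minimizer. Then $|u|$ is a minimizer as well.

Let $u\geq0$ be any minimizer. It is a weak solution of \eqref{eqn: equation} with $k=\frac1{2\tau}$. The nonlinearity is subcritical and locally H\"older continuous, so $u\in C^2(\Mo)$. Locally we have $\Delta u\leq\eta(u)$, where $\eta(t)=Ct(1+|\ln t|)$. V\'azquez's maximum principle \cite{Vaz84} says that a nonnegative solution of such an inequality is either positive or identically zero, provided that $\eta$ is continuous and nondecreasing, $\eta(0)=0$ and $\int_0^1(t\eta(t))^{-1/2}dt=\infty$. These conditions hold. So $u>0$, and hence $u$ is smooth.

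It remains to check \eqref{eqn: rough}. Fix $x$, and let $s=r(x)$, $\tilde g=s^{-2}g$ and $\tilde u=s^{n/2}u$. On the Whitney ball at $x$ we have $\|\tilde u\|_{L^2(\tilde g)}\leq1$. Since $s^2|\ln s|$ is bounded,
\[
-\Delta_{\tilde g}\tilde u\leq C(1+\ln_+\tilde u)\,\tilde u.
\]
The coefficient $1+\ln_+\tilde u$ is bounded in $L^n$, uniformly in $x$. Moser's local $L^2$--$L^\infty$ estimate for subsolutions, which holds for potentials in $L^p$ with $p>n/2$ \cite[Theorem 4.1]{HL}, gives $\tilde u(x)\leq C$. This is \eqref{eqn: rough}, and Corollary \ref{cor: expansion} applies.

(2) Let $u\in\cD$ be a minimizer for $\lambda(g)$ or $\mu(g,\tau)$. Replacing $u$ by $|u|$, we may assume $u>0$. Then $u\asymp r^\gamma$ and $|\nabla u|\leq Cr^{\gamma-1}$. Hence
\[
\int_{U_{1/2}}\big(|\nabla u|^2+r^{-2}u^2\big)d\vol_g\asymp\int_B\int_0^{1/2}r^{2\beta-1}\,dr\,d\vol_{\check g}\asymp\int_B\frac{d\vol_{\check g}}{\beta}.
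\]
The left-hand side is finite exactly when $u\in W^{1,2}_{1-\frac n2}(M)$, as one sees by cutting off at $r\asymp\delta$ and letting $\delta\to0$.

(3) If $\lambda(g)>0$, then $\cF(u)+A_0\leq C\cF(u)$ when $\|u\|_{L^2}=1$. So \eqref{eqn: log Sobolev} gives
\[
W(g,u,\tau)\geq\tau\cF(u)-\frac n2\ln(\tau\cF(u))-C\geq-C'
\]
for all $\tau$. If $\lambda(g)\leq0$, then $W(g,u_1,\tau)\to-\infty$ as $\tau\to\infty$.
\end{proof}

\subsection{The limit of $\mu(g,\tau)$ as $\tau\to0$}
We use a standard localization inequality. Let $\chi_i$ be finitely many smooth functions with $\sum\chi_i^2=1$, and let $\|u\|_{L^2}=1$. Put $t_i=\|\chi_iu\|^2_{L^2}$ and $u^{(i)}=\chi_iu/\sqrt{t_i}$, omitting the terms with $t_i=0$. Then $u^2=\sum t_i(u^{(i)})^2$ and $\sum t_i|\nabla u^{(i)}|^2=|\nabla u|^2+u^2\sum|\nabla\chi_i|^2$. By the convexity of $t\ln t$,
\begin{equation}\label{eqn: localization}
W(g,u,\tau)\geq\sum_it_iW(g,u^{(i)},\tau)-4\tau\sup\sum_i|\nabla\chi_i|^2.
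\end{equation}
We also use two known facts. The logarithmic Sobolev inequality \cite{Gro75} says that $\mu(\RR^k,\tau)=0$. On every closed manifold $N$,
\begin{equation}\label{eqn: closed}
\liminf_{\tau\to0}\mu(N,\tau)\geq0;
\end{equation}
see \cite[\S3.1]{Per02}. This holds in all dimensions and for disconnected $N$, since it follows from the Euclidean case by applying \eqref{eqn: localization} to a cover by almost isometric charts.

\begin{proof}[Proof of Theorem \ref{thm: W}(4)]
By scaling, $\mu(C(F_y),\tau)=\nu(C(F_y))$ for all $\tau$. Blowing up at a regular point of the cone shows that this number is at most $\mu(\RR^{f+1},1)=0$. Set $\nu_*=\inf_y\nu(C(F_y))\leq0$.

\noindent{\bf Step 1. The upper bound.} Apply \eqref{eqn: transplant} to the product of a test function on $C(F_y)$ and one on $\RR^b$. Since $W$ is additive on such products and $\mu(\RR^b,1)=0$, we get $\limsup_{\tau\to0}\mu(g,\tau)\leq\nu_*$. By \eqref{eqn: W lower}, it follows that $\nu_*>-\infty$.

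\noindent{\bf Step 2. The lower bound for the model metric.} We adapt the usual tensorization argument. Let $w\in C_0^\infty(U_{1/2})$ with $\|w\|_{L^2(g_0)}=1$. Let $w_y$ be its restriction to $C(F_y)$, and let $\nabla^Hw$ be its horizontal gradient. Define
\begin{align*}
\cF_0(w)&=\int\Big(4|\nabla w|_{g_0}^2+\frac{R_{\hat g}-f(f-1)}{r^2}w^2\Big)d\vol_{g_0}\\
&=\int_B\cF(C(F_y),w_y)\,d\vol_{\check g}+4\int|\nabla^Hw|^2d\vol_{g_0}.
\end{align*}
Put $\rho(y)=\|w_y\|_{L^2(C(F_y))}$. The definition of $\nu_*$, applied to $w_y/\rho(y)$, gives
\begin{equation}\label{eqn: fiber}
\tau\cF(C(F_y),w_y)-\int_{C(F_y)}w_y^2\ln w_y^2\geq\rho^2\big(\nu_*+c_{f+1}(\tau)\big)-\rho^2\ln\rho^2.
\end{equation}
Differentiate $\rho^2$ along horizontal lifts. Since the fibers of $\partial M$ have bounded mean curvature, $\rho$ is Lipschitz and $|\nabla\rho|\leq\|\nabla^Hw\|_{L^2(C(F_y))}+C\rho$. Hence, for $0<\eta<1$,
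\[
4\int|\nabla^Hw|^2d\vol_{g_0}\geq(1-\eta)\cF(\check g,\rho)-C_\eta.
\]
Integrating \eqref{eqn: fiber} over $B$, we obtain
\[
\tau\cF_0(w)-\int w^2\ln w^2d\vol_{g_0}-c_n(\tau)\geq\nu_*+\mu(\check g,(1-\eta)\tau)+\frac b2\ln(1-\eta)-C_\eta\tau.
\]
Since $\eta$ is arbitrary, \eqref{eqn: closed} yields
\begin{equation}\label{eqn: model}
\tau\cF_0(w)-\int w^2\ln w^2d\vol_{g_0}-c_n(\tau)\geq\nu_*-o(1)
\end{equation}
as $\tau\to0$, uniformly in $w$.

\noindent{\bf Step 3. Passing to $g$.} Let $\delta$ be small, and let $u=\Phi v\in C_0^\infty(U_\delta)$ have unit $L^2$ norm. With $J$ as in \eqref{eqn: scalar}, the function $w=Ju$ has $\|w\|_{L^2(g_0)}=1$. The proof of Lemma \ref{lem: Phi} applies equally to the operator associated with $\cF_0$. So there is $V_0=O(r^{\alpha-2})$ with
\[
\cF_0(w)=\int\big(4|dv+v\,d\ln J|_{g_0}^2+V_0v^2\big)dm\leq(4+C\delta^\alpha)E(v).
\]
Here we used $|d\ln J|\leq Cr^{\alpha-1}$ and \eqref{eqn: Hardy local}. Similarly, \eqref{eqn: representation} gives $\cF(u)\geq(4-C\delta^\alpha)E(v)$. Thus $\cF(u)\geq(1-C\delta^\alpha)\cF_0(w)$. The entropy integrals of $u$ and $w$ differ by $O(\delta^\alpha)$. Applying \eqref{eqn: model} with $(1-C\delta^\alpha)\tau$ in place of $\tau$, we get
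\[
W(g,u,\tau)\geq\nu_*-C\delta^\alpha-o(1).
\]

If instead $u$ is supported in $\{r\geq\delta/2\}$, then $W(g,u,\tau)\geq-o(1)\geq\nu_*-o(1)$ by \eqref{eqn: closed}, because this region embeds isometrically in a closed $n$-manifold. Combining the two cases by \eqref{eqn: localization}, we obtain $\liminf_{\tau\to0}\mu(g,\tau)\geq\nu_*-C\delta^\alpha$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cone}]
If $\lambda(F)\geq f-1$, apply Theorem \ref{thm: W}(4) to the suspension $((0,\pi)\times F,\,dr^2+\sin^2r\,\hat g)$, for which $B$ consists of two points. If $\lambda(F)<f-1$, the proof of Proposition \ref{prop: necessity} gives a normalized test function $\psi$ on $C(F)$ with negative $\cF$. Then $W(C(F),\psi,\tau)\to-\infty$ as $\tau\to\infty$.
\end{proof}

\end{document}
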